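\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ep}{\mathcal{E}}
\newcommand{\Md}{\mathcal{M}_{d}}
\newcommand{\Mi}{\mathcal{M}_{\Phi^{\infty}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\title{The Optimal Multiplicative Index of\\ Quantum Channels and Positive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative domains of the powers of a unital quantum channel decrease to a subalgebra on which the channel is an automorphism. The number of steps this takes is the multiplicative index. We determine its largest value in every dimension $d\geq2$. For unital channels on $d\times d$ matrices the possible indices are exactly $1,\dots,2d-2$; earlier constructions reached $d$. We then prove a structure theorem (Theorem \ref{main}) for all unital positive maps, assuming neither the Schwarz inequality nor trace preservation. Here the multiplicative domains are Jordan algebras, and they stabilise within $2d-1$ steps, although chains of Jordan subalgebras can have $\lfloor5d/2\rfloor-2$ steps. This bound is also attained for every $d$. We deduce a Wielandt inequality for unital trace preserving positive maps, and the optimal stabilisation time for the correctable algebra of an arbitrary channel.
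\end{abstract}

\section*{Introduction}

When a noisy quantum operation is repeated, part of the system evolves reversibly forever and the rest decays. The decay need not start at once: a state may be transported without loss for a while and be destroyed later. This paper determines how long that delay can be.

Let $\Md$ denote the $d\times d$ complex matrices. For a unital channel $\Ep$ on $\Md$, Rahaman \cite{R17} studied the chain of multiplicative domains
\[
\mathcal{M}_{\Ep}\supseteq\mathcal{M}_{\Ep^2}\supseteq\cdots\supseteq\mathcal{M}_{\Ep^\infty}:=\bigcap_{n\geq1}\mathcal{M}_{\Ep^n}.
\]
His structure theorem \cite[Theorem 2.5]{R17} says that $\Ep$ is an automorphism of $\mathcal{M}_{\Ep^\infty}$, that this algebra is generated by the peripheral eigenvectors, and that $\Ep^n\to0$ on its orthogonal complement. He defined the \emph{multiplicative index} $\kappa(\Ep)$ as the least $n$ with $\mathcal{M}_{\Ep^n}=\mathcal{M}_{\Ep^\infty}$, observed that $\kappa(\Ep)<d^2$, and asked for the exact upper bound.

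Jaques and Rahaman \cite[Theorem 3.6]{JR} proved $\kappa(\Ep)\leq2d-2$ by bounding the length of a chain of unital $*$-subalgebras. Their examples have index at most $d$, and they suggested that the true bound might be smaller than $2d-2$. Rahaman \cite{R20} extended the bound to trace preserving Schwarz maps and derived a quantum Wielandt inequality from it. He recorded two open problems there: to find the optimal value of $\kappa$ for channels, and, following a comment of Bia{\l}o\'nczyk, to bound $\kappa$ for positive maps, whose multiplicative domains are only Jordan algebras. The qualitative theory for positive maps is due to St{\o}rmer \cite{St07}. For completely positive maps without a faithful invariant state, see \cite{AFK,BKT}.

We solve both problems. For every $d\geq2$ the answers are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
Class of maps on $\Md$ & Largest index, from \cite{JR,R20} & This paper\\
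\hline
unital channels & between $d$ and $2d-2$ & $2d-2$\\
unital Schwarz maps & at least $d$ & $2d-2$\\
unital positive maps & at least $d$ & $2d-1$\\
\hline
\end{tabular}
\end{center}
The upper bounds do not require trace preservation, while the extremal maps preserve the trace and are primitive.

The method proposed in \cite{R20} for positive maps was to bound the length of a chain of Jordan subalgebras. This cannot give the right answer, because such chains can have $\lfloor5d/2\rfloor-2$ steps (Remark \ref{long}). We use the dynamics as well. We attach a weight to each Jordan algebra and show that, apart from one easy case, a step which fails to lower the weight forces the map to permute the simple summands. The problem then splits into smaller ones.

Section \ref{sec:prelim} collects facts on multiplicative domains and introduces the weight. Section \ref{sec:index} contains the structure theorem and the extremal examples. Section \ref{sec:prim} treats primitive maps, and Section \ref{sec:schr} treats trace preserving maps that need not be unital. Section \ref{sec:appl} gives applications to error correction and entropy, and Section \ref{sec:summary} lists what remains open.

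\section{Multiplicative Domains and Jordan Algebras}\label{sec:prelim}

We write $H_r(\mathbb{F})$ for the Hermitian $r\times r$ matrices over $\mathbb{F}=\R,\CC,\HH$, with the product $x\circ y=\frac12(xy+yx)$.

\medskip
\noindent{\bf Assumptions.}
\begin{enumerate}
\item Maps act on $\Md$ with $d\geq2$, and $\|x\|_2^2=\tr(x^*x)$. Adjoints of maps refer to this Hilbert space structure. A \emph{channel} is a completely positive trace preserving map.
\item A \emph{Jordan algebra} is a real algebra isomorphic to a subspace of some $H_m(\CC)$ that contains $1$ and is closed under $\circ$. Subalgebras, embeddings and homomorphisms are unital.
\end{enumerate}

Let $\Phi$ be unital and positive. Kadison's inequality \cite{Kad} states that $\Phi(x^2)\geq\Phi(x)^2$ for Hermitian $x$. The \emph{Jordan multiplicative domain}, or definite set, of $\Phi$ is
\[
D(\Phi)=\{x\in H_d(\CC):\Phi(x^2)=\Phi(x)^2\}.
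\]
We call $\Phi$ a \emph{Schwarz map} if $\Phi(x^*x)\geq\Phi(x)^*\Phi(x)$ for all $x\in\Md$. Every unital completely positive map is one. The ordinary multiplicative domain $\mathcal{M}_\Phi$ is the $*$-algebra of all $x$ with $\Phi(xy)=\Phi(x)\Phi(y)$ and $\Phi(yx)=\Phi(y)\Phi(x)$ for every $y$. The next two lemmas are standard (compare \cite{Choi,St07,R17}), and we include the short proofs.

\begin{lemma}\label{definite}
The set $D(\Phi)$ is a subalgebra of $H_d(\CC)$ on which $\Phi$ is a Jordan homomorphism. If $\Phi$ is a Schwarz map, then $D(\Phi)$ is the Hermitian part of $\mathcal{M}_\Phi$.
\end{lemma}
\begin{proof}
For each state $\varphi$, the symmetric form $\varphi(\Phi(x\circ y)-\Phi(x)\circ\Phi(y))$ on $H_d(\CC)$ is positive semidefinite. By the Cauchy--Schwarz inequality, $x\in D(\Phi)$ if and only if $\Phi(x\circ y)=\Phi(x)\circ\Phi(y)$ for all $y$. Thus $D(\Phi)$ is a subspace. For $x\in D(\Phi)$, induction gives $\Phi(x^k)=\Phi(x)^k$, so $x^2\in D(\Phi)$. For a Schwarz map, apply the Cauchy--Schwarz inequality to $\varphi(\Phi(x^*y)-\Phi(x)^*\Phi(y))$ instead.
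\end{proof}

Put $A_0=B_0=H_d(\CC)$ and, for $n\geq1$,
\[
A_n=\{x:\Phi^k(x)\in D(\Phi)\text{ for }0\leq k<n\},\qquad B_n=\Phi^n(A_n).
\]
Both are decreasing sequences of subalgebras. We denote their intersections by $A_\infty$ and $B_\infty$, and write $A_n(\Phi)$ when the map has to be named.

\begin{lemma}\label{powers}
Let $\Phi$ be unital and positive, and let $n\geq1$.
\begin{enumerate}
\item $A_n=D(\Phi)\cap\dots\cap D(\Phi^n)$.
\item If $\Phi$ annihilates no nonzero positive matrix, then $A_n=D(\Phi^n)$.
\item If $\Phi$ preserves the trace, then $\|\Phi^n(x)\|_2\leq\|x\|_2$ for all $x\in\Md$, with equality if and only if $x\in A_n+iA_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $x\in D(\Phi^k)$, then $\Phi^{k+1}(x^2)=\Phi(\Phi^k(x)^2)$. So such an $x$ lies in $D(\Phi^{k+1})$ exactly when $\Phi^k(x)\in D(\Phi)$.

2. For $k\leq n$ we have $\Phi^n(x^2)\geq\Phi^{n-k}(\Phi^k(x)^2)\geq\Phi^n(x)^2$. If $x\in D(\Phi^n)$, then $\Phi^{n-k}$ annihilates the positive matrix $\Phi^k(x^2)-\Phi^k(x)^2$, which is therefore zero.

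3. For Hermitian $x$ we have $\|x\|_2^2-\|\Phi^n(x)\|_2^2=\tr(\Phi^n(x^2)-\Phi^n(x)^2)$, and part 2 applies. The general case follows from $\|x+iy\|_2^2=\|x\|_2^2+\|y\|_2^2$ for Hermitian $x,y$.
\end{proof}

\begin{definition}
The multiplicative index $\kappa(\Phi)$ of a unital positive map $\Phi$ is the least $n\geq1$ with $A_n=A_\infty$.
\end{definition}

For a unital trace preserving Schwarz map, the lemmas give $A_n+iA_n=\mathcal{M}_{\Phi^n}$. So this is the index of \cite{R17,JR,R20}.

We need the structure theory of Jordan, von Neumann and Wigner. Proofs are in \cite[Chapters III--V]{FK}; see \cite{HS} for the fact that the exceptional algebra has no matrix representation.

\begin{theorem}[\cite{JNW}]\label{JNW}
A Jordan algebra is the direct sum of its simple ideals, called its summands, and every ideal is a sum of summands. Let $S\subseteq H_m(\CC)$ be simple.
\begin{enumerate}
\item Every projection in $S$ is a sum of orthogonal minimal projections of $S$, and $eSe=\R e$ for minimal $e$. All decompositions of $1$ into orthogonal minimal projections have the same number $r$ of terms, the Jordan rank of $S$.
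\item If $r\geq2$ and $e,f$ are orthogonal minimal projections, then the subspace $S_{ef}=\{exf+fxe:x\in S\}$ of $S$ has a dimension $a(S)\geq1$ that does not depend on $e,f$. Moreover $\dim S=r+a(S)\binom r2$.
\item If $r=1$, then $S\cong\R$. If $r=2$, then $S$ is called a spin factor, and it is determined up to isomorphism by $a(S)$. If $r\geq3$, then $S$ is isomorphic to $H_r(\R)$, $H_r(\CC)$ or $H_r(\HH)$, with $a(S)=1,2,4$ respectively.
\end{enumerate}
\end{theorem}

We call a simple algebra $S$ \emph{complex} if $S\cong H_r(\CC)$ with $r\geq2$, that is, if $a(S)=2$. Let $\rho(S)$ be the least $m$ such that $S$ embeds in $H_m(\CC)$.

\begin{lemma}\label{size}
Let $S\subseteq H_m(\CC)$ be simple of Jordan rank $r\geq2$. Then every minimal projection of $S$ has matrix rank $m/r$, and $a(S)\leq2m/r$. If $S\subseteq H_m(\R)$, then $a(S)\leq m/r$. In particular,
\[
\rho(H_r(\R))=\rho(H_r(\CC))=r,\qquad\rho(H_r(\HH))=2r.
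\]
\end{lemma}
\begin{proof}
Let $e,f$ be orthogonal minimal projections, let $0\neq x\in S_{ef}$, and put $y=exf$. Then $yy^*=ex^2e$ and $y^*y=fx^2f$ are nonzero multiples of $e$ and $f$. So $y$ maps the range of $f$ bijectively onto the range of $e$. Hence the $r$ terms in any decomposition of $1$ have equal matrix rank.

Fix a nonzero vector $\xi$ in the range of $f$. By the above, $x\mapsto x\xi$ is an injective real linear map from $S_{ef}$ to the range of $e$, which has real dimension $2m/r$. If $S\subseteq H_m(\R)$, the same argument works in $\R^m$. The values of $\rho$ follow from these bounds and the usual embeddings.
\end{proof}

\begin{definition}
Let $J$ be a Jordan algebra with summands $J_1,\dots,J_c$. Put $\varepsilon(J)=1$ if some summand is complex, and $\varepsilon(J)=0$ otherwise. The weight and the corrected weight of $J$ are
\[
w(J)=\sum_{j=1}^c\bigl(2\rho(J_j)-1\bigr),\qquad W(J)=w(J)+\varepsilon(J).
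\]
\end{definition}

Thus $w(H_d(\CC))=2d-1$ and $W(H_d(\CC))=2d$. The weight is modelled on the count in \cite{JR}, where $2d-1$ is the largest number of algebras in a chain of unital $*$-subalgebras of $\Md$.

\begin{lemma}\label{weight}
Let $C$ be a subalgebra of a Jordan algebra $J$.
\begin{enumerate}
\item $w(C)\leq w(J)$.
\item If $w(C)=w(J)$, then the summands of $C$ and of $J$ have the same units, and summands with the same unit have the same value of $\rho$.
\item If $\varepsilon(C)=1$ and $\varepsilon(J)=0$, then $w(C)\leq w(J)-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Realise each summand $J_j$ in $H_{\rho(J_j)}(\CC)$, and let $\pi_j:J\to J_j$ be the coordinate map. Let $C_i$ be the summands of $C$, with units $y_i$. Let $m_{ij}$ be the matrix rank of the projection $\pi_j(y_i)$, so that $\sum_im_{ij}=\rho(J_j)$. Put $G=\{(i,j):m_{ij}>0\}$. Every $i$ and every $j$ occurs in some pair of $G$.

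If $(i,j)\in G$, then $\pi_j$ embeds the simple algebra $C_i$ in the Hermitian operators on the range of $\pi_j(y_i)$. Hence $m_{ij}\geq\rho(C_i)$, and
\begin{equation}\label{count}
w(J)\geq\sum_{(i,j)\in G}(2m_{ij}-1)\geq\sum_{(i,j)\in G}\bigl(2\rho(C_i)-1\bigr)\geq w(C).
\end{equation}
This proves part 1.

Equality in the first inequality means that each $j$ occurs once in $G$, and equality in the third means that each $i$ occurs once. So equality throughout gives $\rho(J_j)=m_{ij}=\rho(C_i)$ for each $(i,j)\in G$, and $y_i$ is the unit of $J_j$. This proves part 2.

For part 3, let $C_i\cong H_s(\CC)$ with $s\geq2$, and choose $j$ with $(i,j)\in G$. Suppose $m_{ij}=s$. By dimension, $\pi_j(C_i)$ then consists of all Hermitian operators on an $s$-dimensional subspace. So $J_j$ contains orthogonal rank one projections $e,f$ with $\dim(J_j)_{ef}=2$. Thus $J_j$ is complex, contrary to assumption. Hence $m_{ij}\geq s+1$, and the two sides of the second inequality in \eqref{count} differ by at least $2$.
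\end{proof}

\section{Multiplicative Index of a Unital Positive Map}\label{sec:index}

The algebras $A_n$ and $B_n$ depend only on the restriction of $\Phi$ to $D(\Phi)$. To run an induction, we consider such restrictions on arbitrary Jordan algebras.

A \emph{partial endomorphism} of $J$ is a homomorphism $\theta:D\to J$ defined on a subalgebra $D\subseteq J$. Let $A_n$ be the domain of $\theta^n$ and $B_n$ its range, with $A_0=B_0=J$. For $\theta=\Phi|_{D(\Phi)}$ this agrees with the earlier notation. We have
\begin{equation}\label{recursion}
B_{n+1}=\theta(B_n\cap D)\subseteq B_n.
\end{equation}
Let $N(\theta)$ be the least $n\geq0$ with $B_{n+1}=B_n$. By \eqref{recursion}, the sequence is constant from that point on. The restriction of $\theta$ to $B_k\cap D$ is a partial endomorphism of $B_k$, and its sequence of ranges is $B_k,B_{k+1},\dots$.

\begin{proposition}\label{trichotomy}
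Let $\theta:D\to J$ be a partial endomorphism with range $B\neq J$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $W(B)<W(J)$.
\item[(ii)] $J$ has summands $J_1,\dots,J_c$ with $c\geq2$, their units $z_j$ lie in $D$, and there is a permutation $\sigma$ with $\theta(z_j)=z_{\sigma(j)}$ and $\rho(J_{\sigma(j)})=\rho(J_j)$ for all $j$.
\item[(iii)] $B$ is a spin factor and $\dim B\leq W(J)-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The algebra $B$ is isomorphic to the sum of those summands of $D$ that $\theta$ does not annihilate. So $w(B)\leq w(D)\leq w(J)$. If $w(B)<w(J)$, then (i) holds: this is clear when $\varepsilon(B)\leq\varepsilon(J)$, and otherwise it follows from Lemma \ref{weight}(3).

Assume now that $w(B)=w(D)=w(J)$. Then $\theta:D\to B$ is an isomorphism, so it carries summands to summands. By Lemma \ref{weight}(2), the summands of $D$, $B$ and $J$ have the same units and the same values of $\rho$. If $J$ is not simple, this gives (ii).

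It remains to consider simple algebras $B\subsetneq J$ with $\rho(B)=\rho(J)=m$. Realise $J$ in $H_m(\CC)$. If $J$ is complex, then $J=H_m(\CC)$. In that case $B$ is not complex, since it would otherwise have dimension $m^2$. So (i) holds.

Suppose that $J$ is not complex, so that $W(J)=2m-1$. Let $s$ and $r$ be the Jordan ranks of $B$ and $J$. Then $s\leq r\leq m$. Also $s\geq2$, since $s=1$ would give $m=1$ and $B=J$. If $s=m$, then $r=m$, and the dimension formula and Lemma \ref{size} give $1\leq a(B)<a(J)\leq2$. This would make $J$ complex. Since $s$ divides $m$, we conclude that
\[
m\geq2s\geq4.
\]

We claim that $s=2$. If $s\geq3$, then $\rho(B)\geq2s$ forces $B\cong H_s(\HH)$ and $m=2s$. Since $r\geq3$ and $\rho(J)=2s$, the algebra $J$ is isomorphic to $H_s(\HH)$ or to $H_{2s}(\R)$. The first is impossible because $B\neq J$. In the second case, the real version of Lemma \ref{size} gives $4=a(B)\leq2$. This proves the claim.

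So $B$ is a spin factor, and by Lemma \ref{size}
\[
\dim B=2+a(B)\leq2+m\leq2m-2=W(J)-1.\qedhere
\]
\end{proof}

\begin{proposition}\label{partial}
Every partial endomorphism $\theta$ of a Jordan algebra $J$ satisfies $N(\theta)\leq W(J)-1$.
\end{proposition}
\begin{proof}
We use induction on $\dim J$. If $B_1=J$, which includes the case $J=\R$, then $N(\theta)=0$. Otherwise Proposition \ref{trichotomy} applies with $B=B_1$.

In case (i), apply the induction hypothesis to the restriction of $\theta$ to $B\cap D$, viewed as a partial endomorphism of $B$. This gives $N(\theta)\leq1+(W(B)-1)\leq W(J)-1$.

In case (iii), the chain $B_1\supseteq B_2\supseteq\cdots$ has at most $\dim B-1$ strict steps. So $N(\theta)\leq\dim B\leq W(J)-1$.

In case (ii), each $z_j$ lies in every $A_n$ and every $B_n$. Hence
\[
B_n=\bigoplus_{j=1}^c z_j\circ B_n,
\]
and it is enough to show that each sequence $z_j\circ B_n$ is constant for $n\geq W(J)-1$. Fix $j$, and let $\ell$ be the length of the cycle of $\sigma$ through $j$. For $k\geq1$ and $x\in A_{k\ell}$ we have
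\[
\theta^{k\ell}(z_j\circ x)=z_j\circ\theta^{k\ell}(x).
\]
So $\theta^\ell$ restricts to a partial endomorphism $\theta_j$ of $J_j$. Its $k$th power has domain $A_{k\ell}\cap J_j=z_j\circ A_{k\ell}$ and range $z_j\circ B_{k\ell}$. The decreasing sequence $z_j\circ B_n$ is therefore constant for $n\geq\ell N(\theta_j)$.

The $\ell$ summands in the cycle have equal weight, so $\ell\,w(J_j)\leq w(J)$. Since $\dim J_j<\dim J$, the induction hypothesis gives
\begin{align*}
\ell N(\theta_j)&\leq\ell\,w(J_j)-\ell\bigl(1-\varepsilon(J_j)\bigr)\\
&\leq w(J)-\bigl(1-\varepsilon(J)\bigr)=W(J)-1.\qedhere
\end{align*}
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{main}
Let $\Phi:\Md\to\Md$ be a unital positive map. Put $\nu=2d-2$ if $\Phi$ is a Schwarz map, and $\nu=2d-1$ otherwise.
\begin{enumerate}
\item $A_\nu=A_\infty$ and $B_\nu=B_\infty$. In particular, $\kappa(\Phi)\leq\nu$.
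\item $B_\nu$ is the largest subalgebra of $H_d(\CC)$ on which $\Phi$ restricts to a Jordan automorphism. As a vector space,
\[
A_\nu=B_\nu\oplus I,
\]
where $I=\{x\in A_\nu:\Phi^\nu(x)=0\}$ is an ideal of $A_\nu$.
\item Suppose that $\Phi$ also preserves the trace. Then $I=0$, and
\[
\Mi:=A_\infty+iA_\infty=\{x\in\Md:\|\Phi^\nu(x)\|_2=\|x\|_2\}
\]
is the span of the eigenvectors of $\Phi$ with eigenvalues of modulus one. The inverse of $\Phi$ on $\Mi$ is $\Phi^*$. The space $\Mi^\perp$ is invariant under $\Phi$, and there is $\gamma\in(0,1)$ with
\[
\|\Phi^n(x)\|_2\leq\gamma^{\lfloor n/\nu\rfloor}\|x\|_2\qquad(x\in\Mi^\perp,\ n\geq0).
\]
\item Both values of $\nu$ are optimal for every $d\geq2$. Each of $1,\dots,2d-2$ is the index of a unital channel, and $2d-1$ is the index of a unital trace preserving positive map. All these maps can be chosen with $A_\infty=\R1$.
\end{enumerate}
\end{theorem}
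\begin{proof}
1. Let $\theta=\Phi|_{D(\Phi)}$. Proposition \ref{partial} gives $N(\theta)\leq2d-1$.

If $\Phi$ is a Schwarz map, then by Lemma \ref{definite} and \eqref{recursion} each $B_n$ is the Hermitian part of a unital $*$-algebra. Each of its summands $S$ then has dimension $\rho(S)^2$. By Lemma \ref{weight}, a strict inclusion $B_{n+1}\subsetneq B_n$ forces $w(B_{n+1})<w(B_n)$. Since $w(B_0)=2d-1$ and all weights are at least $1$, we get $N(\theta)\leq2d-2$. This step is the chain bound of \cite{JR}, applied to the ranges $B_n$.

In both cases $B_\infty=B_\nu=\Phi(B_\nu\cap D(\Phi))$. Comparing dimensions shows that $B_\nu\subseteq D(\Phi)$ and that $\Phi$ maps $B_\nu$ bijectively onto itself. If $x\in A_\nu$, then $\Phi^k(x)\in D(\Phi)$ for $k<\nu$ by definition, and $\Phi^k(x)\in B_\nu\subseteq D(\Phi)$ for $k\geq\nu$. So $x\in A_\infty$.

2. We have just seen that $\Phi$ is an automorphism of $B_\nu$. If it is an automorphism of a subalgebra $C$, then $C\subseteq A_\infty$ and $C=\Phi^\nu(C)\subseteq B_\nu$. In particular $B_\nu\subseteq A_\nu$. The homomorphism $\Phi^\nu:A_\nu\to B_\nu$ has kernel $I$ and is bijective on $B_\nu$, which gives the decomposition.

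3. Lemma \ref{powers}(3) and part 1 give $I=0$ and the description of $\Mi$ by norms. By part 2, the contraction $\Phi$ restricts to a unitary operator on $\Mi$. A contraction $T$ with $\|Tx\|_2=\|x\|_2$ satisfies $T^*Tx=x$. Hence $\Phi^*$ maps $\Mi=\Phi(\Mi)$ to itself and inverts $\Phi$ there. It follows that $\Mi^\perp$ is invariant under $\Phi$.

The map $\Phi^\nu$ strictly shortens every nonzero vector of $\Mi^\perp$. By compactness its norm on that space is less than one, which gives the estimate. So $\Phi$ is the direct sum of a unitary on $\Mi$ and an operator with no eigenvalue of modulus one. This proves the statement about eigenvectors.

4. See Examples \ref{channel}, \ref{allvalues} and \ref{positive} below.
\end{proof}

\begin{remark}
What is new in parts 2 and 3 is the optimal finite time. For their qualitative content, compare \cite{St07,R17} and the decomposition into an automorphic part and an ideal in \cite{AFK}. Pt\'ak's theorem \cite{Ptak} says that a contraction $T$ on an $N$-dimensional Hilbert space with spectral radius less than one has $\|T^N\|<1$. It would give part 3 with $d^2-1$ in place of $\nu$.
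\end{remark}

\begin{remark}\label{long}
The bound $2d-1$ fails for general chains of subalgebras when $d\geq4$. One can pass from $\R1$ to the diagonal algebra $\R^d$ in $d-1$ steps. On each of $\lfloor d/2\rfloor$ disjoint pairs of coordinates one can then take the two steps $\R^2\subset H_2(\R)\subset H_2(\CC)$. Merging the resulting $\lceil d/2\rceil$ blocks one at a time reaches $H_d(\CC)$ after $\lfloor5d/2\rfloor-2$ strict inclusions in total.
\end{remark}

In the examples, $e_1,\dots,e_d$ is the standard basis of $\CC^d$ and $q=e_1e_1^*$.

\begin{example}[A channel of index $2d-2$]\label{channel}
Define a real orthogonal matrix $u$ by
\[
ue_j=e_{j+1}\quad(1\leq j\leq d-2),\qquad
ue_{d-1}=\frac{e_d+e_1}{\sqrt2},\qquad
ue_d=\frac{e_d-e_1}{\sqrt2},
\]
and let
\[
\Ep(x)=u^*\bigl(qxq+(1-q)x(1-q)\bigr)u.
\]
This is the average of the conjugations by the unitaries $u^*$ and $u^*(1-2q)$, so it is a unital channel.

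We have $\|\Ep(x)\|_2=\|x\|_2$ exactly when $x$ commutes with $q$, and then $\Ep(x)=u^*xu$. Put $v_k=u^ke_1$. Since $u^{*k}xu^k$ commutes with $q$ if and only if $x$ commutes with $v_kv_k^*$, Lemma \ref{powers}(3) identifies the multiplicative domain as a commutant:
\begin{equation}\label{commutant}
\mathcal{M}_{\Ep^n}=\{v_kv_k^*:0\leq k<n\}'.
\end{equation}
The vectors $v_0,\dots,v_{d-2}$ are $e_1,\dots,e_{d-1}$. Hence
\[
\mathcal{M}_{\Ep^n}=\CC^n\oplus\mathcal{M}_{d-n}\qquad(1\leq n\leq d-1),
\]
and $\mathcal{M}_{\Ep^{d-1}}$ is the diagonal algebra. We claim that
\begin{equation}\label{vectors}
v_{d-2+j}\in2^{-j/2}e_d+2^{-1/2}e_j+\operatorname{span}\{e_1,\dots,e_{j-1}\}\qquad(1\leq j\leq d-1).
\end{equation}
For $j=1$ this is the definition of $ue_{d-1}$. If it holds for some $j\leq d-2$, then applying $u$ gives
\[
v_{d-1+j}\in2^{-(j+1)/2}(e_d-e_1)+2^{-1/2}e_{j+1}+\operatorname{span}\{e_2,\dots,e_j\},
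\]
which implies the claim for $j+1$.

A diagonal matrix commutes with $vv^*$ exactly when its entries are constant on the support of $v$. By \eqref{vectors}, the support of $v_{d-2+j}$ contains $j$ and $d$ and is contained in $\{1,\dots,j,d\}$. Therefore
\[
\mathcal{M}_{\Ep^{d-1+j}}=\{\operatorname{diag}(x_1,\dots,x_d):x_1=\dots=x_j=x_d\}\qquad(1\leq j\leq d-1).
\]
In particular,
\[
\mathcal{M}_{\Ep^{2d-3}}=\operatorname{span}\{1,e_{d-1}e_{d-1}^*\},\qquad\mathcal{M}_{\Ep^{2d-2}}=\CC1,
\]
so $\kappa(\Ep)=2d-2$.

The construction was suggested by the periodicity theorem of Fine and Wilf \cite{FW}, in which $2d-2$ is the critical length for the periods $d-1$ and $d$.
\end{example}

\begin{example}[All smaller indices]\label{allvalues}
Let $\Ep$ be as above and $1\leq j\leq2d-2$. Let $P_j$ be the orthogonal projection of $\Md$ onto $\mathcal{M}_{\Ep^j}$. It is the trace preserving conditional expectation onto that algebra, so $\Ep_j=\Ep P_j$ is a unital channel. By Lemma \ref{powers}(3) we have $D(\Ep_j)=A_j(\Ep)$, and $\Ep_j$ agrees with $\Ep$ on this algebra. Hence
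\[
A_n(\Ep_j)=\{x:\Ep^k(x)\in A_j(\Ep)\text{ for }0\leq k<n\}=A_{n+j-1}(\Ep).
\]
Thus $A_\infty(\Ep_j)=\R1$ and $\kappa(\Ep_j)=2d-1-j$.
\end{example}

\begin{example}[A positive map of index $2d-1$]\label{positive}
Keep the same $u$, let $g=\operatorname{diag}(i,1,\dots,1)$, and put
\[
\Psi(x)=u^*g\,\frac{x+x^{T}}{2}\,g^*u.
\]
This map is unital, positive and trace preserving. It preserves the norm of a Hermitian $x$ exactly when $x=x^T$. So $D(\Psi)=H_d(\R)$.

Let $x\in H_d(\R)$. Since $u$ is real, $\Psi(x)$ is real if and only if $gxg^*$ is real. For $k\geq2$, the $(1,k)$ entry of $gxg^*$ is $ix_{1k}$. So $\Psi(x)$ is real exactly when $x$ commutes with $q$, and then $\Psi(x)=u^*xu=\Ep(x)$. By induction,
\[
A_{n+1}(\Psi)=H_d(\R)\cap A_n(\Ep)\qquad(n\geq0).
\]
Thus $e_{d-1}e_{d-1}^*\in A_{2d-2}(\Psi)$, while $A_{2d-1}(\Psi)=\R1$. Hence $\kappa(\Psi)=2d-1$. This completes the proof of Theorem \ref{main}.
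\end{example}

\section{Primitivity}\label{sec:prim}

A unital trace preserving positive map $\Phi$ is \emph{primitive} if $\Phi^n(x)\to\tr(x)1/d$ for all $x$. By Theorem \ref{main}, this is equivalent to $B_\nu=\R1$. The \emph{index of primitivity} $\omega(\Phi)$, introduced for channels in \cite{Sanz}, is the least $n$ such that $\Phi^n$ sends every nonzero positive matrix to an invertible one.

Rahaman \cite{R20} proved $\omega(\Phi)\leq2(d-1)^2$ for primitive trace preserving Schwarz maps, by showing that the rank increases at least once in every $\kappa(\Phi)$ steps. We refine his argument and remove the Schwarz assumption.

\begin{theorem}\label{wielandt}
Let $\Phi$ be a primitive unital trace preserving positive map, and let $\nu$ be as in Theorem \ref{main}. Then
\[
\omega(\Phi)\leq\sum_{j=2}^{\nu+1}\min\{d-1,\,2^j-2\}=2d^2-d\log_2d+O(d).
\]
\end{theorem}
\begin{proof}
Let $x\geq0$ have support projection $p$. Then $\Phi^n(x)$ and $\Phi^n(p)$ have the same support. Since $0\leq\Phi^n(p)\leq1$,
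\[
\rk\Phi^n(x)\geq\tr\Phi^n(p)=\rk x.
\]
If equality holds, then $\Phi^n(p)$ is a projection. In that case $p\in D(\Phi^n)=A_n$, so $B_n$ contains a projection with the same rank as $x$.

For $1\leq k\leq d-1$, let $t_k\leq\nu$ be the least $n$ such that $B_n$ contains no projection of rank $k$. Then $\Phi^{t_k}$ increases the rank of every positive matrix of rank $k$. Therefore
\[
\omega(\Phi)\leq\sum_{k=1}^{d-1}t_k=\sum_{n=0}^{\nu-1}R_n,
\]
where $R_n\leq d-1$ counts the ranks other than $0$ and $d$ of projections in $B_n$.

Let $r_1,\dots,r_c$ be the Jordan ranks of the summands of $B_n$, and let $s_n$ be their sum. The minimal projections of a summand have equal matrix rank, so
\[
R_n\leq\prod_{i=1}^c(r_i+1)-2\leq2^{s_n}-2.
\]
It remains to show that $s_n\leq\nu+1-n$ for $n<\nu$. We may assume $B_n\neq\R1$, so that the inclusions $B_0\supset\dots\supset B_n$ are strict. Note that $s_n\leq w(B_n)$.

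For a Schwarz map each step lowers $w$, so $s_n\leq2d-1-n=\nu+1-n$. Otherwise apply Proposition \ref{trichotomy} to each of the $n$ steps. Case (ii) cannot occur, because it would put a nontrivial projection in $B_\infty$. If case (iii) occurs, then $B_n$ lies in a spin factor and $s_n\leq2\leq\nu+1-n$. If case (i) holds at every step, then $s_n\leq W(B_n)\leq2d-n=\nu+1-n$.
\end{proof}

The bound equals $\nu(d-1)-\sum_{j\geq2}\max\{0,d+1-2^j\}$. It is smaller than $2(d-1)^2$ for Schwarz maps when $d\geq4$, and for all the maps in Theorem \ref{wielandt} when $d\geq10$. For completely positive maps one can work with Kraus operators instead \cite{Sanz,MS}, and a preprint of Shitov \cite{Sh} gives $d^2+O(d)$ in that way. The gain here concerns maps that have no Kraus representation.

\section{In the Schr\"odinger Picture}\label{sec:schr}

Parts 1 and 2 of Theorem \ref{main} apply to the adjoint of any positive trace preserving map $\Lambda$, unital or not. Say that a projection $p$ \emph{survives $n$ steps} if $\Lambda^n(p)$ and $\Lambda^n(1-p)$ have orthogonal supports. This means that after $n$ steps one can still decide without error whether the input was supported in $p$ or in $1-p$.

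\begin{theorem}\label{survive}
Let $\Lambda:\Md\to\Md$ be positive and trace preserving. A projection that survives $2d-1$ steps survives any number of steps. If $\Lambda$ is a channel, then $2d-2$ steps suffice. Both numbers are optimal.
\end{theorem}
\begin{proof}
Let $\Phi=\Lambda^*$. We first show that the following are equivalent:
\begin{enumerate}
\item[(a)] $p$ survives $n$ steps;
\item[(b)] $p=\Phi^n(f)$ for some projection $f$;
\item[(c)] $p=\Phi^n(y)$ for some $y$ with $0\leq y\leq1$.
\end{enumerate}
Given (a), let $f$ be the support of $\Lambda^n(p)$ and put $z=\Phi^n(f)$. Then $0\leq z\leq1$ and $\tr(p(1-z))=\tr((1-p)z)=0$, so $z=p$. Clearly (b) implies (c). Given (c), we have $\tr(\Lambda^n(p)(1-y))=\tr(\Lambda^n(1-p)y)=0$. So the two supports lie in the kernels of $1-y$ and $y$, which gives (a). By (c), a projection that survives $n$ steps also survives any smaller number.

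Write $\nu_d$ for the number of steps in the statement, and let $p$ survive $\nu_d$ steps. We use induction on $d$, starting from $d=1$, where every projection survives forever.

Suppose that $\Lambda(1)$ is invertible. Then $\Phi$ annihilates no nonzero positive matrix. Write $p=\Phi^{\nu_d}(f)$ as in (b). By Lemma \ref{powers}(2) we have $f\in D(\Phi^{\nu_d})=A_{\nu_d}$, so $p\in B_{\nu_d}=B_\infty$. Since $\Phi$ is an automorphism of $B_\infty$, condition (b) holds for every $n$.

Otherwise the support $e$ of $\Lambda(1)$ has rank $d'<d$, and the range of $\Lambda$ lies in $e\Md e\cong\mathcal{M}_{d'}$. Let $\Lambda'$ be the restriction of $\Lambda$ to this corner. It is positive and trace preserving, and it is a channel if $\Lambda$ is one. Since $p$ survives one step, $\Lambda(p)$ and $\Lambda(1-p)$ have supports $p'$ and $e-p'$ for some projection $p'\leq e$. A positive map sends positive matrices with equal supports to matrices with equal supports. Hence $p'$ survives $n$ steps of $\Lambda'$ exactly when $p$ survives $n+1$ steps of $\Lambda$. As $\nu_d-1\geq\nu_{d'}$, the induction hypothesis applies to $p'$.

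Finally, for a unital trace preserving map the images of $p$ and $1-p$ sum to $1$. So they are orthogonal exactly when they are projections. Thus $e_{d-1}e_{d-1}^*$ survives exactly $2d-3$ steps in Example \ref{channel}, and exactly $2d-2$ steps in Example \ref{positive}.
\end{proof}

\section{Application}\label{sec:appl}

For a channel $\Lambda$ with Kraus operators $k_i$, the commutant
\[
\mathcal{C}(\Lambda)=\{k_j^*k_i:i,j\}'
\]
is the algebra of observables that can be corrected on the whole input space \cite{BKK}. For a unital channel it equals the multiplicative domain and describes the unitarily correctable subsystems \cite{KS,CJK}.

Singh, Rahaman and Datta \cite{SRD} showed that the operator systems $\operatorname{span}\{k_j^*k_i\}$ of the powers $\Lambda^n$ stabilise within $d^2$ steps, and that quadratically many steps can be necessary. Their commutants stabilise in linear time.

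\begin{corollary}
For every channel $\Lambda$ on $\Md$,
\[
\mathcal{C}(\Lambda^n)=\mathcal{C}(\Lambda^{2d-2})\qquad(n\geq2d-2).
\]
The number $2d-2$ cannot be lowered, even for mixtures of two unitary channels.
\end{corollary}
\begin{proof}
Let $k_i$ be Kraus operators of $\Lambda^n$. For a projection $p$,
\[
\tr\bigl(\Lambda^n(p)\Lambda^n(1-p)\bigr)=\sum_{i,j}\|(1-p)k_j^*k_ip\|_2^2.
\]
The set $\{k_j^*k_i\}$ is closed under adjoints, so $p$ survives $n$ steps exactly when $p\in\mathcal{C}(\Lambda^n)$. This algebra is spanned by its projections. Now apply Theorem \ref{survive}, and use Example \ref{channel} for optimality.
\end{proof}

Theorem \ref{main} also gives the longest possible delay in the production of the von Neumann entropy $S$.

\begin{corollary}
Let $\Phi$ be unital, positive and trace preserving, let $\nu$ be as in Theorem \ref{main}, and let $\tau$ be a density matrix. If $S(\Phi^\nu(\tau))=S(\tau)$, then $S(\Phi^n(\tau))=S(\tau)$ for all $n$. In Examples \ref{channel} and \ref{positive}, a pure state stays pure for $\nu-1$ steps and nevertheless converges to $1/d$.
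\end{corollary}
\begin{proof}
Write $\tau=\sum_j\lambda_jp_j$ and $\Phi^n(\tau)=\sum_i\mu_if_i$, where $(p_j)$ and $(f_i)$ are families of rank one projections summing to $1$. The matrix $t_{ij}=\tr(f_i\Phi^n(p_j))$ is doubly stochastic, and $\mu_i=\sum_jt_{ij}\lambda_j$. For a strictly convex function $h$, Jensen's inequality gives $\sum_ih(\mu_i)\leq\sum_jh(\lambda_j)$, with equality exactly when $\mu_i=\lambda_j$ whenever $t_{ij}>0$. This condition does not depend on $h$.

Taking $h(t)=t\log t$ and $h(t)=t^2$, we see that $\Phi^n$ preserves the entropy of $\tau$ if and only if it preserves $\|\tau\|_2$, that is, if and only if $\tau\in A_n$. The first claim now follows from $A_\nu=A_\infty$. For the second, take $\tau=e_{d-1}e_{d-1}^*$.
\end{proof}

\section{Summary and Discussion}\label{sec:summary}

The multiplicative index takes exactly the values $1,\dots,2d-2$ on unital channels and on unital Schwarz maps, and exactly the values $1,\dots,2d-1$ on unital positive maps. This answers the question on the exact upper bound in \cite{R17,JR} and the question on positive maps in \cite{R20}. Dropping trace preservation does not increase the largest index, and dropping the Schwarz inequality increases it by one.

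We have not determined the optimal index of primitivity. The proof of Theorem \ref{wielandt} estimates the delay at each rank separately, and we do not know whether a single orbit can have a delay close to $2d$ at many ranks. It would also be of interest to classify the maps of largest multiplicative index.

\end{document}
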